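# Wild quivers and simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each connected acyclic quiver $Q$ we determine, up to finitely many exceptions, which complex simple Lie algebras are quotients of the degenerate composition Lie algebra $L(kQ)_1^{\mathbb C}$, that is, of the positive part of the Kac–Moody algebra of $Q$. There are none if $Q$ is Dynkin, and there is exactly one if $Q$ is Euclidean. If $Q$ is wild, then every simple Lie algebra of rank at least an absolute constant occurs. The same conclusion holds for wild canonical algebras. We also prove an analogue for Kac–Moody–Steinberg groups and finite classical groups.

## Introduction

Let $A$ be a finite-dimensional algebra over a finite field $k$. Under the commutator of the Hall multiplication, the simple $A$-modules generate a Lie algebra $L(A)_1$, the *degenerate composition Lie algebra* (see Sect. 2). One would like to know which simple Lie algebras can be obtained from this bracket alone.

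Ringel [R] obtained the positive parts of the simple Lie algebras from representation-finite hereditary algebras. Peng and Xiao [PX] obtained symmetrizable Kac–Moody algebras from root categories, adding the Cartan subalgebra separately. Asashiba [A] showed that the whole simple Lie algebra $\mathfrak g(\Delta)$ of simply-laced type $\Delta$ is a quotient of $L(A)_1^{\mathbb C}$, where $A$ is a domestic canonical algebra of type $\Delta$. In this realization, as in the one by Euclidean quivers, the algebra $A$ grows with $\Delta$.

We show that a single wild algebra suffices for almost all types. **For every wild quiver, all but finitely many simple Lie algebras are quotients of its degenerate composition Lie algebra.** This includes the non-simply-laced types $B$ and $C$. For example, the positive part of $E_{10}$ has the evident simple quotient $E_8$. We find that it also maps onto $\mathfrak{sl}_N$, $\mathfrak{so}_N$ and $\mathfrak{sp}_{2N}$ for every large $N$.

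The proof starts from the adjoint loop module of a Euclidean subgraph. An invariant bilinear form of high degree on the positive part lets us alter this module in finitely many degrees. Suitable forms exist because the coset Virasoro algebra [GKO] supplies unboundedly many candidates, while the Serre relations impose boundedly many conditions. We then join altered pieces in a circle. This last step is a linear version of Higman's method of joining coset diagrams, used in [Con] and [E] for alternating quotients of Fuchsian groups and in [LTW] for special linear quotients of the Hurwitz triangle group.

The closest earlier results that we know concern the Kac–Moody–Steinberg groups of [EJ]. Caprace, Conder, Kaluba and Witzel [CCKW, Theorem 1.4] found finite simple quotients of unbounded rank for the rank three type $HB_2^{(2)}$, and Corveleyn [Cor] constructed quotients of Lie type of the unipotent Kac–Moody group of that type. Our modules give special linear, symplectic and orthogonal quotients in every large rank, for every wild graph without multiple edges and every large prime. We do not compute the constants, and we treat only symmetric Cartan matrices.

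Sections 1 and 2 contain notation and known facts, and Sect. 3 introduces the pieces to be joined. The results are stated in Sect. 4. The main theorem is prepared in Sect. 5 and proved in Sect. 6. Finite groups are treated in Sect. 7, and Sect. 8 gives examples.

## 1. Preliminaries

### 1.1. Graphs and Lie algebras

Except in Sects. 2 and 7 the ground field is $\mathbb C$. Simple Lie algebras are finite-dimensional. Graphs are finite and have no loops, and subgraphs need not be full. A graph is *wild* if it is connected and neither Dynkin nor Euclidean.

For a graph or quiver $Q$ with $m_{ij}$ edges between $i$ and $j$, let $\mathfrak n(Q)$ be the Lie algebra with generators $e_i$ and relations
$$(\operatorname{ad}e_i)^{1+m_{ij}}e_j=0\qquad(i\ne j).$$
It is the positive part of the Kac–Moody algebra $\mathfrak g(Q)$ [K, Theorem 9.11]. If $Q'$ is a subgraph of $Q$, then $\mathfrak n(Q)$ maps onto $\mathfrak n(Q')$.

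**Lemma 1.1.** *There are only finitely many minimal wild graphs. Each has one of the following forms.*

- (I) *A Euclidean graph $\Gamma$, together with a new vertex $\infty$ joined by one edge to a vertex $o$ of $\Gamma$.*
- (II) *Two vertices joined by three edges.*

*Proof.* A minimal wild graph $Q$ is hyperbolic, so it has at most ten vertices (see the exercises to [K, Chap. 4]). It has at most three edges between two vertices, and if it has three, it is of form (II).

Otherwise choose a Euclidean subgraph $\Gamma$ with the fewest vertices. A further edge between vertices of $\Gamma$ would produce a cycle with fewer vertices, where a double edge counts as a cycle. Hence some edge joins $\Gamma$ to a vertex outside it. Adding this edge gives a wild graph, which is $Q$ by minimality. ∎

### 1.2. Graded modules

Write $\mathfrak n=\mathfrak n(Q)$ and $U=U(\mathfrak n)$, graded by $\deg e_i=1$. Let $r$ be the largest degree of a defining relation. Graded modules have finite-dimensional components. For a $\mathbb Z$-graded module $M$ we have the submodule $M_{\ge a}$, the quotient $M_{\le b}$ and the subquotient $M_{[a,b]}$. We put $M[c]_n=M_{n-c}$ and $(M^*)_n=(M_{-n})^*$.

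We call $M$ *reduced* if $\mathfrak nM=M$ and $M^{\mathfrak n}=0$. These two conditions involve only consecutive degrees, and duality exchanges them.

A *form of degree $c$ and sign $\varepsilon=\pm1$* on $M$ is an $\mathfrak n$-invariant bilinear form $\beta$ with $\beta(v,u)=\varepsilon\beta(u,v)$, such that $\beta(M_m,M_n)=0$ unless $m+n=c$.

Suppose that an isomorphism $M_{[a,b]}\cong M'_{[a,b]}$ is given, with $b-a\ge r$. Then there is a module which equals $M$ in degrees $\le b$ and $M'$ in degrees $\ge a$. Indeed, each relation involves at most $r+1$ consecutive degrees, so it can be checked in $M$ or in $M'$. We call this *splicing*.

## 2. Composition Lie algebras

Let $A$ be a finite-dimensional algebra over a finite field $k$, given by a quiver with admissible relations. Its Hall algebra $\mathcal H(A)$ has a $\mathbb Z$-basis $u_{[X]}$ indexed by the isoclasses of finite modules, with
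$$u_{[X]}u_{[Y]}=\sum_{[Z]}F^Z_{XY}\,u_{[Z]}.$$
Here $F^Z_{XY}$ counts the submodules of $Z$ isomorphic to $Y$ with quotient isomorphic to $X$. Following [A], let $L(A)_1$ be the Lie subring of
$$\prod_K\mathcal H(A\otimes_kK)/(|K|-1)$$
generated by the elements $(u_{[S\otimes K]})_K$ with $S$ simple, where $K$ runs through the finite extensions of $k$. Put $L(A)_1^{\mathbb C}=L(A)_1\otimes\mathbb C$.

We use the following part of [PX, Theorem 4.7].

**Theorem 2.1.** *If $Q$ is an acyclic quiver, then $L(kQ)_1^{\mathbb C}\cong\mathfrak n(Q)$.*

**Lemma 2.2.** *If $B$ is a factor algebra of $A$, then $L(A)_1$ maps onto $L(B)_1$.*

*Proof.* Submodules and quotients of $B$-modules are $B$-modules. Hence the $u_{[X]}$ for which $X$ is not a $B$-module span an ideal of $\mathcal H(A)$, with quotient $\mathcal H(B)$. The same holds over each $K$. ∎

## 3. Loop modules and blocks

### 3.1. Loop modules

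Let $\pi\colon\mathfrak n\to\mathfrak s$ be a surjection onto a simple Lie algebra. Define $\hat\pi\colon\mathfrak n\to\mathfrak s[t,t^{-1}]$ by $e_i\mapsto\pi(e_i)t$. Then $\mathfrak n$ acts on $\mathfrak s[t,t^{-1}]$ through $\operatorname{ad}\circ\hat\pi$.

For $\zeta\in\mathbb C^\times$ let $\sigma_\zeta$ be the automorphism $e_i\mapsto\zeta e_i$ of $\mathfrak n$. The group of all $\zeta$ with $\sigma_\zeta(\ker\pi)=\ker\pi$ is finite, since otherwise $\ker\pi$ would be graded and $\mathfrak s$ nilpotent. Let $h$ be its order. It defines a $\mathbb Z/h$-grading of $\mathfrak s$ with $\pi(e_i)\in\mathfrak s_{\bar1}$. The *loop module* of $\pi$ is
$$W=\bigoplus_{n\in\mathbb Z}\mathfrak s_{\bar n}t^n.$$
Any $h$ consecutive components have total dimension $\dim\mathfrak s$. For $c\in h\mathbb Z$, the Killing form $\kappa$ gives a nondegenerate form on $W$ of degree $c$ and sign $+1$:
$$\kappa_c(xt^m,yt^n)=\delta_{m+n,c}\,\kappa(x,y).$$

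**Lemma 3.1.** *There is $w$ such that $U_mv=W_{n+m}$ whenever $0\ne v\in W_n$ and $m\ge w$. In particular $W$ is reduced, and $\hat\pi(\mathfrak n_n)=W_n$ for all large $n$.*

*Proof.* The operators on $\mathfrak s$ given by homogeneous elements of $U$ of positive degree span $\operatorname{End}\mathfrak s$. By [F] there is a multilinear polynomial whose values on $\operatorname{End}\mathfrak s$ are scalars, not all zero. Evaluating it on such operators, we find an element of $U$ that acts on $W$ as $t^a$ for some $a>0$. Necessarily $h\mid a$.

Let $X=Uv$. Evaluation at $t=\zeta$ maps $X$ onto a simple module $\mathfrak s^\zeta$ whose annihilator in $\mathfrak n$ is $\sigma_\zeta^{-1}(\ker\pi)$. Let $\zeta$ run through representatives of the $a$-th roots of unity modulo the $h$-th roots of unity. The resulting modules are pairwise non-isomorphic, so $X\to\bigoplus_\zeta\mathfrak s^\zeta$ is onto. By counting dimensions, $X$ maps onto $W/(t^a-1)W$. Since $t^aX\subseteq X$, it follows that $X_m=W_m$ for all large $m$.

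By periodicity, $U_1W_m=W_{m+1}$ for every $m$. Thus the Zariski open sets $\{v\in W_n\mid U_mv=W_{n+m}\}$ increase with $m$ and cover $W_n\setminus\{0\}$. One of them is the whole set. Only $h$ values of $n$ need to be considered. ∎

**Remark 3.2.** Let $\Gamma$ be Euclidean of type $\Delta^{(1)}$ and let $\mathfrak s=\mathfrak g(\Delta)$. The derived algebra of $\mathfrak g(\Gamma)$ modulo its center is $\mathfrak s[z,z^{-1}]$ [K, Theorem 7.4]. Setting $z=1$ gives a surjection $\mathfrak n(\Gamma)\to\mathfrak s$. Its loop module is $\mathfrak s[z,z^{-1}]$ graded by height, because both are periodic and they agree in large degrees by Lemma 3.1. Here $h$ is the Coxeter number.

### 3.2. Blocks

Fix a loop module $W$ and put $d=\dim\mathfrak s$.

**Definition 3.3.** A *block* of length $\ell>0$ is a reduced graded module $M$ together with identifications
$$M_{\le r}=W_{\le r},\qquad M_{\ge\ell-r}=W[\ell]_{\ge\ell-r}.$$
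Its *size* is $|M|=\sum_{0\le n<\ell}\dim M_n$.

We use four constructions.

1. The module $W$, with the second identification given by $t^h$, is a block $T$ of length $h$ and size $d$.
2. The *product* $MM'$ is obtained by splicing $M$ and $M'[\ell]$ along $[\ell-r,\ell+r]$. Lengths and sizes add.
3. The *dual* $M^\vee$ is $M^*[\ell]$, with its ends identified by means of $\kappa_0$. It has the same size as $M$.
4. The *closure* $V(M)$ is $\bigoplus_{0\le n<\ell}M_n$, with the action defined by identifying $M_\ell=W_0=M_0$. It is a quotient of the periodic module $\cdots MMM\cdots$. Thus it is a reduced $\mathbb Z/\ell$-graded module of dimension $|M|$.

A block is *$\varepsilon$-symmetric* if it has a nondegenerate form $\beta$ of degree $\ell$ and sign $\varepsilon$ such that
$$\beta(u,v)=\kappa_0(u,v)\quad\text{for }u\in M_n=W_n,\ v\in M_{\ell-n}=W_{-n},\ n\le r.$$
For example, $T^j$ is $(+1)$-symmetric by means of $\kappa_{jh}$.

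**Lemma 3.4.** *Let $M$ and $M'$ be $\varepsilon$-symmetric blocks.*

1. *For every block $K$, the block $KMK^\vee$ is $\varepsilon$-symmetric.*
2. *$V(MM')$ has a nondegenerate invariant bilinear form of sign $\varepsilon$.*

*Proof.* Let $\beta,\beta'$ be the given forms.

(1) Use $\beta$ in the middle. For $x$ in $K$ and $\xi$ in $K^\vee$ put $\beta(x,\xi)=\xi(x)$ and $\beta(\xi,x)=\varepsilon\xi(x)$. These definitions agree at the junctions.

(2) Use $\beta$ on the degrees $[0,\ell]$ and $\varepsilon\beta'$ on the degrees $[\ell,\ell+\ell']$. For $u\in V_0$ and $v\in V_\ell$, both give the value $\kappa_0(u,v)$. Invariance involves two consecutive degrees and their mirror images, so it can be checked within one block. ∎

**Lemma 3.5.** *Let $F$ be a graded module with $\mathfrak nF=F$ and $F_{\le a}\cong W_{\le a}$ for some $a$. Let $\beta\ne0$ be a form on $F$ of degree $c$ and sign $\varepsilon$, and put $M=F/\operatorname{rad}\beta$. Then for every large multiple $s$ of $h$, the module $M[s]$ is an $\varepsilon$-symmetric block of length $c+2s$.*

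*Proof.* Suppose that $\operatorname{rad}\beta$ is nonzero in arbitrarily low degrees. By Lemma 3.1 it contains $F_n$ for arbitrarily low $n$. Then it equals $F$, a contradiction. So $M$ agrees with $W$ in low degrees, and $M[s]_{\le r}=W_{\le r}$ for large $s$.

Since $\mathfrak nM=M$ and $M\cong M^*[c]$, the module $M$ is reduced. We define the identification at the upper end by means of $\beta$ and $\kappa_0$. ∎

## 4. Realization of almost all simple Lie algebras

Our main theorem is the following.

**Theorem 4.1.** *There is an absolute constant $n_0$ such that the following holds for every connected acyclic quiver $Q$ and $L=L(kQ)_1^{\mathbb C}\cong\mathfrak n(Q)$.*

1. *If $Q$ is Dynkin, then no simple Lie algebra is a quotient of $L$.*
2. *If $Q$ is Euclidean of type $\Delta^{(1)}$, then $\mathfrak g(\Delta)$ is a quotient of $L$, and no other simple Lie algebra is.*
3. *If $Q$ is wild, then every simple Lie algebra of rank at least $n_0$ is a quotient of $L$.*

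Parts (1) and (2) are standard and are included for comparison. The proof is given in Sect. 6.

**Corollary 4.2.** *Suppose that $A$ has the path algebra of a wild quiver as a factor algebra. Then every semisimple Lie algebra whose simple ideals have rank at least $n_0$ is a quotient of $L(A)_1^{\mathbb C}$. This applies to every wild canonical algebra.*

*Proof.* By Lemma 2.2 we may replace $L(A)_1^{\mathbb C}$ by $\mathfrak n(Q)$. Given a surjection $\pi$ onto a simple Lie algebra, the maps $\pi\sigma_\zeta$ have infinitely many different kernels (Sect. 3.1). Surjections onto simple Lie algebras with pairwise different kernels combine to a surjection onto the product. Finally, deleting the source of a wild canonical algebra leaves the path algebra of a wild star. ∎

For a graph $Q$ without multiple edges and a prime $p$, let $G_Q(p)$ be the Kac–Moody–Steinberg group of [EJ]. It has generators $x_i$ and relations $x_i^p=1$, together with $[x_i,x_j]=1$ for non-adjacent $i,j$ and $[x_i,[x_i,x_j]]=1$ for adjacent $i,j$.

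**Theorem 4.3.** *There are absolute constants $p_0,N_0$ with the following property. If $Q$ is a wild graph without multiple edges, $p\ge p_0$ and $N\ge N_0$, then $G_Q(p)$ maps onto $SL_N(p)$, onto $Sp_{2N}(p)$, and onto the group $\Omega(V)$ of some nondegenerate $N$-dimensional quadratic space $V$ over $\mathbb F_p$.*

The proof is given in Sect. 7.

## 5. Preparations for the proof

From now on $Q$ is of form (I) or (II), except in Sects. 6.1 and 8.1. We fix a surjection $\pi$, its loop module $W$, and a homogeneous element $b\in\mathfrak n$ of degree at most $r$ with $bW=0$.

- In case (I), $\pi$ kills $e_\infty$ and is given on $\mathfrak n(\Gamma)$ by Remark 3.2. We take $b=e_\infty$.
- In case (II), $\pi$ sends $e_1,e_2$ to the standard generators $E,F$ of $\mathfrak{sl}_2$. We take $b=(\operatorname{ad}e_1)^3e_2$.

For a graded module $M$ put $\Sigma(M)=\{n\mid bM_n\ne0\}$. If $M$ is a block of length $\ell$, then
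$$\Sigma(M)\subseteq[0,\ell),\qquad \Sigma(MM')=\Sigma(M)\cup(\ell+\Sigma(M')),$$
and $\Sigma(V(M))$ is the image of $\Sigma(M)$ in $\mathbb Z/\ell$.

### 5.1. Recognition of classical Lie algebras

**Lemma 5.1.** *Let $V$ be a reduced $\mathbb Z/\ell$-graded module that agrees with a shift of $W$ in $w+1$ consecutive degrees. Suppose that no nonzero translation of $\mathbb Z/\ell$ preserves $\Sigma(V)$. Then $V$ is simple. If in addition no reflection $n\mapsto c-n$ preserves $\Sigma(V)$, then $V$ has no nonzero invariant bilinear form.*

*Proof.* Since $V^{\mathfrak n}=0$, a nonzero graded submodule is nonzero in every degree. By Lemma 3.1 it contains a whole component. Since $\mathfrak nV=V$, it equals $V$.

It follows that every nonzero homogeneous element of $\operatorname{End}_{\mathfrak n}V$ is invertible. Translation by its degree preserves $\Sigma(V)$, so its degree is zero. Hence $\operatorname{End}_{\mathfrak n}V$ consists of scalars. The graded density theorem [EK, Theorem 2.5] now shows that $U$ maps onto $\operatorname{End}V$.

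The space $\operatorname{Hom}_{\mathfrak n}(V,V^*)$ is graded as well, and $\Sigma(V^*)=-\Sigma(V)-\deg b$. This proves the last assertion. ∎

**Lemma 5.2.** *For every $C$ there is $\ell_0$ with the following property. Let $V$ be a nontrivial simple $\mathfrak n$-module with a $\mathbb Z/\ell$-grading, where $\ell\ge\ell_0$ and $\dim V\le C\ell$. Then the image of $\mathfrak n$ in $\mathfrak{gl}(V)$ is $\mathfrak{sl}(V)$, or is $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ for some nondegenerate form.*

*Proof.* The image $\mathfrak l$ acts irreducibly and is generated by operators of trace zero, so it is semisimple. Write it as a sum of simple ideals $\mathfrak l_1,\dots,\mathfrak l_m$. Then $V$ is a tensor product of nontrivial simple $\mathfrak l_i$-modules, so $m\le\log_2(C\ell)$.

The cyclic group $\{\sigma_\zeta\mid\zeta^\ell=1\}$ acts on $\mathfrak l$. For each $i$, a subgroup of index at most $3m$ preserves $\mathfrak l_i$ and acts on it by inner automorphisms. Let $\sigma_\zeta$ generate this subgroup, and let $S$ be any nontrivial simple $\mathfrak l_i$-module. There is $g\in GL(S)$ with $ge_jg^{-1}=\zeta e_j$ on $S$ for all $j$. Since $S^{\mathfrak n}=0$, the set of eigenvalues of $g$ is stable under multiplication by $\zeta$. Therefore
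$$\dim S\ge\mu:=\frac{\ell}{3\log_2(C\ell)}.$$

For large $\ell$ we have $\mu>248$ and $\mu^2/4>C\ell$. Hence $m=1$, and $\mathfrak l$ is classical with a natural module of dimension $n\ge\mu$. By Weyl's dimension formula, for large $n$ every nontrivial simple module other than the natural module and its dual has dimension at least $n^2/4$. Thus $V$ is the natural module or its dual. ∎

### 5.2. Invariant forms on the positive part

In this subsection $Q$ is of form (I). The degree in $e_\infty$ defines a second grading of $\mathfrak n$, which we call the *level*.

**Proposition 5.3.** *The adjoint module $\mathfrak n$ has nonzero forms of sign $+1$ and arbitrarily large degree that are homogeneous of total level $2$.*

*Proof.* Put $\mathfrak a=\mathfrak n(\Gamma)$. Let $Y$ be the integrable simple $\mathfrak g(\Gamma)$-module of lowest weight $-\Lambda_o$, with lowest weight vector $y$ in degree $1$. Thus $e_iy=0$ for $i\ne o$, and $e_o^2y=0$.

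*Step 1. The space $\mathcal B_c$ of $\mathfrak a$-invariant symmetric bilinear forms of degree $c$ on $Y$ has unbounded dimension as $c$ varies.*

The module $S^2Y$ is completely reducible [K, Corollary 10.7]. Hence $\dim\mathcal B_c$ is the dimension of the space of vectors in $(S^2Y)_c$ killed by all negative Chevalley generators of $\mathfrak g(\Gamma)$.

The coset construction ([GKO], [K, §12.12]) gives operators $d_n$ on $Y\otimes Y$ that commute with the derived algebra of $\mathfrak g(\Gamma)$ and with the flip. They satisfy
$$[d_m,d_n]=(m-n)d_{m+n}+\delta_{m+n,0}\frac{m^3-m}{12}\,c_0,\qquad c_0=2\lambda d\Big(\frac1{\lambda+h}-\frac1{2\lambda+h}\Big)>0,$$
where $\lambda>0$ is the value of $\Lambda_o$ on the canonical central element. The operator $d_{-n}$ raises degrees by $nh$. So $v=y\otimes y$ is an eigenvector of $d_0$ and is killed by $d_n$ for $n>0$.

Fix $s$. For $1\le i,j\le s$, the commutation relations give
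$$d_{n+j}\,d_{n-j}\,d_{-(n-i)}\,d_{-(n+i)}\,v=\Big(\delta_{ij}\frac{c_0^2n^6}{144}+O(n^5)\Big)v\qquad(n\to\infty).$$
Indeed, two central factors can occur only when $i=j$. Every other term has at most one central factor and is $O(n^5)$. Hence the $s$ vectors $d_{-(n-i)}d_{-(n+i)}v$ are linearly independent for large $n$. This gives $\dim\mathcal B_{2+2nh}\ge s$.

*Step 2. Construction of the form.*

Let $J$ be the $\mathfrak a$-submodule of $\bigwedge^2Y$ generated by $y\wedge e_oy$. Consider the Lie algebra
$$\bar{\mathfrak n}=\mathfrak a\ltimes\big(Y\oplus\textstyle\bigwedge^2Y/J\big),$$
where the ideal in parentheses is two-step nilpotent with $[u,u']=u\wedge u'$. The Serre relations show that $e_\infty\mapsto y$ defines a surjection $\mathfrak n\to\bar{\mathfrak n}$.

For $\gamma\in\mathcal B_c$ and $x\in\mathfrak a$, the expression $\gamma(xu,u')$ is alternating in $u,u'$. So it defines a pairing $\Phi_\gamma(x,u\wedge u')$. This pairing is $\mathfrak a$-invariant, because
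$$\gamma([x,x']u,u')=\gamma(xx'u,u')+\gamma(xu,x'u').\tag{5.1}$$
Therefore $\Phi_\gamma(\mathfrak a,J)=0$ as soon as $\Phi_\gamma(\mathfrak a_{c-3},\,y\wedge e_oy)=0$. This amounts to at most $\dim\mathfrak a_{c-3}\le d$ linear conditions on $\gamma$. By Step 1 they have a nonzero solution for arbitrarily large $c$.

For such a $\gamma$, define a symmetric bilinear form $\beta$ on $\bar{\mathfrak n}$ by $\gamma$ on $Y\times Y$, by $\Phi_\gamma$ between $\mathfrak a$ and $\bigwedge^2Y/J$, and by zero otherwise. Invariance has to be checked only on triples of levels $(0,0,2)$ and $(0,1,1)$. The first case is (5.1). In the second case
$$\beta([x,u],u')=\beta([u,u'],x)=\beta([u',x],u)=\gamma(xu,u').$$
The pullback of $\beta$ to $\mathfrak n$ has the required properties. ∎

Next we turn forms into blocks. Let $f_i,h_i$ be the remaining Chevalley generators of $\mathfrak g(Q)$, and let $\mathfrak a_-$ be generated by the $f_i$ with $i\in\Gamma$. Put
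$$\mathfrak p=\mathfrak a_-\oplus\sum_{i\in\Gamma}\mathbb Ch_i\oplus\mathfrak n\subseteq\mathfrak g(Q).$$
Since $[e_\infty,\mathfrak a_-]=0$, this is a graded $\mathfrak n$-module, and $\mathfrak p_{\le-1}\cong W_{\le-1}$. Moreover $\mathfrak n\mathfrak p=\mathfrak p$. This is clear outside degrees $0$ and $1$, and there it follows from $h_i=[e_i,f_i]$, $2e_i=[h_i,e_i]$ and $e_\infty=[e_\infty,h_o]$.

**Proposition 5.4.** *Let $\beta\ne0$ be a form on $\mathfrak n$ of sign $+1$ and degree $c\ge r+2$. There is a reduced graded module $M(\beta)$ with a nondegenerate form of degree $c$ such that:*

1. *$M(\beta)[s]$ is a $(+1)$-symmetric block for all large multiples $s$ of $h$;*
2. *$M(\beta)_{\le c-1}$ is a quotient of $\mathfrak p$, and $M(\beta)_{[1,c-1]}=\mathfrak n/\operatorname{rad}\beta$.*

*Proof.* Put $X=\mathfrak p/\operatorname{rad}\beta$. Then $X_{[1,c-1]}=\mathfrak n/\operatorname{rad}\beta$, and $\beta$ identifies this with $X^*[c]_{[1,c-1]}$. Splice $X$ and $X^*[c]$ along $[1,c-1]$. The pairing between $X$ and $X^*$ extends $\beta$ to a form of sign $+1$ on the resulting module.

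Let $F$ be the submodule generated by the components of degree at most $c-1$. Then $\mathfrak nF=F$, and the form is nondegenerate on $F_{[1,c-1]}$. Take for $M(\beta)$ the quotient of $F$ by the radical of the form, and apply Lemma 3.5. ∎

### 5.3. A nontrivial block

**Proposition 5.5.** *There is a block $D$ with $\Sigma(D)\ne\emptyset$. In case (I), every word in the $e_i$ with $i\in\Gamma$ induces the zero map from $D_0$ to $D_\ell$, where $\ell$ is the length of $D$. In case (II), $|D|\equiv-1\pmod3$.*

*Proof.* Case (I). Take $\beta$ from Proposition 5.3 and put $D=M(\beta)[s]$. As $\beta$ is nonzero of level $2$, the ideal $\operatorname{rad}\beta$ does not contain $e_\infty$. Since $e_\infty=[e_\infty,h_o]$, we get $e_\infty M(\beta)_0\ne0$. The construction respects the level, and $D_0$ lies in level $0$ while $D_\ell$ lies in level $2$. This proves the assertion about words.

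Case (II). Here $h=2$ and $d=3$. The module $W$ has the basis $Ht^{2n}$, $Et^{2n+1}$, $Ft^{2n+1}$ $(n\in\mathbb Z)$, where $H=[E,F]$. Each $e_i$ sends basis vectors to multiples of basis vectors. Delete $Ft$ together with the matrix entries into and out of it.

Every monomial in a defining relation changes the $H$-weight by $\pm6$. It therefore acts as zero, both before and after the deletion. We obtain a reduced module, and a shift of it is a block $D$ with $|D|\equiv-1\pmod 3$. Exactly one monomial of $b$, namely $e_1e_2e_1^2$, now acts nontrivially on $Ft^{-1}$. Hence $\Sigma(D)\ne\emptyset$. ∎

## 6. Proof of the main theorem

### 6.1. Dynkin and Euclidean quivers

If $Q$ is Dynkin, then $\mathfrak n(Q)$ is nilpotent, which proves (1).

Let $Q$ be Euclidean. Remark 3.2 gives a surjection onto $\mathfrak g(\Delta)$. Conversely, let $\rho$ be a surjection of $\mathfrak n(Q)$ onto a simple Lie algebra $\mathfrak l$. The ideal $\mathfrak b=z\,\mathfrak g(\Delta)[z]$ has nilpotent quotient, so $\rho(\mathfrak b)=\mathfrak l$. The identity $[zx,x']=[x,zx']$ shows that multiplication by $z$ preserves $\mathfrak b\cap\ker\rho$. It induces an endomorphism of the adjoint module $\mathfrak l$, hence a scalar $a$. So $\mathfrak l$ is a quotient of $\mathfrak b/(z-a)\mathfrak b$, which is abelian or isomorphic to $\mathfrak g(\Delta)$. This proves (2).

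By Lemma 1.1, it is enough to prove (3) for each graph of form (I) or (II), with a constant depending on the graph.

In each family of closures below, the only parameter is the exponent $j$ of $T$. Hence the components have bounded dimension, and Lemma 5.2 applies for large $j$ whenever the module is simple.

### 6.2. The first special linear quotients

Let $K$ be any block. Consider
$$K'=KD\,T^g\,D\,T^{g'}D,$$
where first $g$ and then $g'$ is chosen large. A reflection preserving $\Sigma(K')$ must preserve its unique largest gap. But the parts on the two sides of this gap have different diameters. Thus no reflection preserves $\Sigma(K')$.

For large $j$, the set $\Sigma(V(K'T^j))$ has a unique largest gap in the circle, coming from $T^j$. So it is preserved by no nonzero translation and by no reflection. By Lemmas 5.1 and 5.2, the image of $\mathfrak n$ is the special linear algebra. We have shown:

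$$\mathfrak n\text{ maps onto }\mathfrak{sl}_N\text{ for all large }N\equiv|K|+3|D|\pmod d.\tag{6.1}$$

### 6.3. Sizes of blocks

**Claim.** *Every residue class modulo $d$ contains the size of a $(+1)$-symmetric block.*

In case (II), the blocks $D^iT(D^i)^\vee$ with $i=1,2,3$ suffice.

In case (I), apply (6.1) with $K=D^{2d-3}$. We obtain a surjection $\pi'\colon\mathfrak n\to\mathfrak{sl}_N$ with $d\mid N$. Then $d'=N^2-1$ is prime to $d$. Let $W'$ be the loop module of $\pi'$, with period $h'$ and forms $\kappa'_c$. Fix $a\ge1$ such that $\hat\pi'(\mathfrak n_n)=W'_n$ for $n\ge a$. For large $c\in h'\mathbb Z$, let $\beta_c$ be the pullback of $\kappa'_c$ to $\mathfrak n$.

By Proposition 5.4, we have $M(\beta_c)_n=W'_n$ for $a\le n\le c-a$. Since $M(\beta_c)$ is reduced, for $n<a$ we have
$$M(\beta_c)_n=\mathfrak p_n\big/\{x\mid\hat\pi'(U_{a-n}x)=0\},$$
which does not depend on $c$. The components of degree greater than $c-a$ are dual to these. Hence one shift $s$ works for all large $c$, and
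$$|M(\beta_c)[s]|=\text{constant}+\sum_{n=a}^{c-a}\dim W'_n.$$
Replacing $c$ by $c+h'$ increases this number by $d'$. This proves the claim.

### 6.4. Types $A$, $B$ and $D$

The claim and (6.1) show that $\mathfrak n$ maps onto $\mathfrak{sl}_N$ for all large $N$.

Choose $(+1)$-symmetric blocks $K_1,\dots,K_d$ whose sizes represent all residues modulo $d$. By Lemma 3.4,
$$V=V(DK_iD^\vee\cdot T^j)$$
has a nondegenerate invariant symmetric form. For large $j$, the nonempty set $\Sigma(V)$ has a unique largest gap, so $V$ is simple by Lemma 5.1. The form is then unique up to a scalar, and Lemma 5.2 shows that the image is $\mathfrak{so}(V)$. The dimensions $2|D|+|K_i|+jd$ include all large integers.

### 6.5. Type $C$

We first construct a $(-1)$-symmetric block. By Sect. 6.2 there is a block $K$ such that no reflection preserves $\Sigma(K)$. In particular $K\not\cong K^\vee$ as graded modules. Both agree with $W$ in degrees at most $0$. Let $F\subseteq K\oplus K^\vee$ be generated by the diagonal in these degrees. Then $\mathfrak nF=F$ and $F_{\le0}\cong W_{\le0}$, and $F$ projects onto both summands. Put
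$$\beta\big((x,\xi),(x',\xi')\big)=\xi(x')-\xi'(x).$$
Suppose that $\beta$ vanishes on $F$. Then for $(x,\xi)\in F$ we have $x=0$ if and only if $\xi=0$. So $F$ is the graph of an isomorphism $K\cong K^\vee$, a contradiction. Lemma 3.5 therefore yields a $(-1)$-symmetric block $P$.

Put $R=T^jDK_i$. By Lemma 3.4,
$$V=V(P\cdot RPR^\vee)$$
has a nondegenerate invariant alternating form. The set $\Sigma(V)$ consists of two parts of bounded diameter, separated by the two copies of $T^j$. One part comes from $P$, and the other comes from $DK_iPK_i^\vee D^\vee$ and has more elements. For large $j$, no nonzero translation preserves this set. By Lemmas 5.1 and 5.2, the image is $\mathfrak{sp}(V)$. The dimensions
$$2\big(|P|+|D|+|K_i|+jd\big)$$
include all large even integers. This completes the proof of Theorem 4.1. ∎

## 7. Finite classical groups

In this section we prove Theorem 4.3. We use the following consequence of [GS, Theorem 7.1], which depends on the classification of finite simple groups.

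**Theorem 7.1.** *For every $s$ there is $N_1$ with the following property. Let $N\ge N_1$, and let $G\le GL_N(\overline{\mathbb F}_p)$ be finite, irreducible, primitive and tensor indecomposable. Suppose that $G$ contains a unipotent element $g\ne1$ with $\operatorname{rank}(g-1)\le s$. Then $G$ has a normal subgroup which is either a quasisimple classical group in its natural representation, or an alternating group on its fully deleted permutation module.*

*Proof of Theorem 4.3.* Passing to a subgraph replaces $G_Q(p)$ by a quotient. By Lemma 1.1 we may therefore fix $Q$ of form (I), where $\Gamma$ has at least three vertices.

*Reduction modulo $p$.* The conditions on $\gamma$ in Proposition 5.3 are linear over $\mathbb Q$, so all our blocks and forms can be chosen over $\mathbb Q$. The modules $V$ of Sects. 6.4 and 6.5 are built from a fixed finite list of blocks. Each of them contains $D$, and only the number of copies of $T$ is unbounded.

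Choose bases and reduce modulo a large prime $p$. The blocks stay reduced, the sets $\Sigma$ are unchanged, and the forms stay nondegenerate. Lemma 3.1 also persists over $\overline{\mathbb F}_p$, since it asserts that finitely many projective varieties over $\mathbb Q$ are empty. The bound on $p$ does not depend on $\dim V$. The proof of Lemma 5.1 works in any characteristic, so the reductions are absolutely simple. They have invariant bilinear forms of the same kind as before.

*The action of the group.* Any two generators $e_i,e_j$ act on $W$ through a nilpotent associative algebra, because $\{i,j\}$ does not contain all vertices of $\Gamma$. Outside a bounded number of degrees, $V$ agrees with $W$. Hence there is $m$, independent of $V$, such that all words of length $m$ in $e_i,e_j$ act as zero.

Let $p>m+2$. In characteristic zero the operators $\exp e_i$ satisfy the commutator relations of $G_Q(p)$. Their reductions satisfy $x_i^p=1$ as well. Let $G\le GL(V)$ be the resulting quotient of $G_Q(p)$. Since $e_i=\log x_i$, the group $G$ is absolutely irreducible and has the same invariant bilinear forms as $\mathfrak n$. The element $x_\infty$ is nontrivial, and $\operatorname{rank}(x_\infty-1)$ is bounded independently of $V$.

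*Primitivity.* Extend scalars to $\overline{\mathbb F}_p$. If some $x_i$ permuted the summands of a direct decomposition of $V$ nontrivially, it would have a Jordan block of size $p>m$. Hence $G$ is primitive.

*Tensor indecomposability.* Suppose that $G$ preserves a decomposition $V=V_1\otimes V_2$ with $\dim V_1\ge\dim V_2$. Write $x_\infty=u_1\otimes u_2$ with unipotent factors. If $u_2\ne1$, then
$$\operatorname{rank}(x_\infty-1)\ge\dim V_1\ge\sqrt{\dim V}.$$
So $u_2=1$ when $\dim V$ is large.

By Proposition 5.5, all sufficiently long words in the $e_i$ with $i\in\Gamma$ vanish on $V$. Thus the corresponding $x_i$ generate a $p$-group. The image of $G$ in $PGL(V_2)$ is therefore a $p$-group, and it fixes a line. Irreducibility gives $\dim V_2=1$.

*Conclusion.* We can now apply Theorem 7.1. The alternating case is impossible, because a permutation of order $p$ has a Jordan block of size at least $p-2>m$ on the fully deleted permutation module. So $G$ has a normal classical subgroup $G_0$ in its natural representation.

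All traces lie in $\mathbb F_p$, so $G_0$ is special linear, symplectic or orthogonal over $\mathbb F_p$. Its normalizer modulo $G_0$ has no element of order $p$, hence $G=G_0$. The invariant forms determine which of the three types occurs. ∎

## 8. Examples

### 8.1. Exceptions occur

Let $Q$ be any graph without multiple edges. Any two generators of $\mathfrak n(Q)$ generate a nilpotent subalgebra, and nilpotent subalgebras of $\mathfrak{sl}_2$ are abelian. Hence $\mathfrak{sl}_2$ is not a quotient of $\mathfrak n(Q)$. So the restriction on the rank in Theorem 4.1(3) cannot be dropped.

### 8.2. The quiver with three parallel arrows

In case (II) the modules are explicit. Take basis vectors $v_a,v_{a,1},v_{a,2}$ for $a\in\mathbb Z/n$, and put
$$e_iv_a=v_{a,i},\qquad e_iv_{a,i}=0,\qquad e_{3-i}v_{a,i}=v_{a+1}\qquad(i=1,2).$$
Up to rescaling the basis and the generators, this is $V(T^n)$. Delete $v_{0,2}$ as in Proposition 5.5. For large $n$, the resulting module of dimension $3n-1$ is simple by Lemma 5.1.

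It has exactly one run of three consecutive one-dimensional components, traversed first by $e_1$ and then by $e_2$. In the dual module the order is reversed, so the module is not self-dual. By Lemma 5.2, these two matrices with entries $0$ and $1$ generate $\mathfrak{sl}_{3n-1}$ for all large $n$.

## References

[A] H. Asashiba, *Domestic canonical algebras and simple Lie algebras*, Math. Z. 259 (2008); arXiv:0705.0942.

[CCKW] P.-E. Caprace, M. Conder, M. Kaluba and S. Witzel, *Hyperbolic generalized triangle groups, property (T) and finite simple quotients*, arXiv:2011.09276.

[Con] M. Conder, *Generators for alternating and symmetric groups*, J. London Math. Soc. 22 (1980).

[Cor] R. Corveleyn, *Lie type quotients of the maximal unipotent subgroup of Kac–Moody groups of type $HB_2^{(2)}$*, arXiv:2508.08070.

[E] B. Everitt, *Alternating quotients of Fuchsian groups*, J. Algebra 223 (2000).

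[EJ] M. Ershov and A. Jaikin-Zapirain, *Property (T) for noncommutative universal lattices*, Invent. Math. 179 (2010).

[EK] A. Elduque and M. Kochetov, *Gradings on simple Lie algebras*, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

[F] E. Formanek, *Central polynomials for matrix rings*, J. Algebra 23 (1972).

[GKO] P. Goddard, A. Kent and D. Olive, *Virasoro algebras and coset space models*, Phys. Lett. B 152 (1985).

[GS] R. Guralnick and J. Saxl, *Generation of finite almost simple groups by conjugates*, J. Algebra 268 (2003).

[K] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge Univ. Press, 1990.

[LTW] A. Lucchini, M. C. Tamburini and J. S. Wilson, *Hurwitz groups of large rank*, J. London Math. Soc. 61 (2000).

[PX] L. Peng and J. Xiao, *Triangulated categories and Kac–Moody algebras*, Invent. Math. 140 (2000).

[R] C. M. Ringel, *Hall polynomials for the representation-finite hereditary algebras*, Adv. Math. 84 (1990).
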